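\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf 1}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
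\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\title[Mixed $L$-packets of $G_2$]{Mixed depth-zero $L$-packets of $G_2$: a short proof of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Suzuki and Xu that stability determines the mixed $L$-packets of sizes $2$ and $3$ for $p$-adic $G_2$. One character formula covers both sizes and all elliptic elements, and the argument works for every $p\ge5$.
\end{abstract}

\maketitle
\tableofcontents

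\section{Introduction}

In this article, we reprove the main theorem of Suzuki and Xu \cite{SX}, which settles the twists left open in the explicit local Langlands correspondence for $G_2$ of Aubert and Xu \cite{AX}. A ramified character $\eta$ of order $n\in\{2,3\}$ gives a square-integrable constituent $\pi(\eta)$ of a principal series, and $n-1$ supercuspidal representations. The theorem says that the sum $\Theta_\eta$ of these $n$ characters is stable, while partial sums and sums with mismatched $\eta$'s are not (see Theorem~\ref{main}).

The proof rests on the following identity on elliptic elements (see \S\ref{elliptic}):
\[
\Theta_\eta=\vartheta\,Q_n+n\,O_x(\cG_\eta),\qquad\text{where}\qquad Q_2+Q_3+Q_6=1.
\]
Here $\vartheta$ depends only on the order of the topologically semisimple part, $Q_m$ comes from the rotations of order $m$ in the Weyl group, and $O_x(\cG_\eta)$ is the orbital integral of a generalized Green function. Each term is stable because the Fourier transform preserves stability \cite{Wal}. For $O_x(\cG_\eta)$ this is seen by altering a function of three variables over $\F_q$ (see \S\ref{green}). For $Q_n$, the relation above disposes of $Q_2$, and with it all centralizers having a factor of type $A_1$ (see \S\ref{uniform}). Instability of the other sums comes down to cyclic lattices in an extension of degree $n$ (see \S\ref{nearz}).

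The proof in \cite{SX} refines Roche's Hecke algebra isomorphisms, descends to the centralizer of each semisimple element in turn, and uses the classification by DeBacker and Kazhdan \cite{DK} of stable distributions on the nilpotent cone, which assumes $p$ large. We need neither the isomorphisms nor the classification, and no local character expansions. Takanashi \cite{Tak} has recently obtained endoscopic character identities for all tempered Gan--Savin packets, by exceptional theta correspondences and the stabilized twisted trace formula; we make no use of that work.

Several ideas below are borrowed. Combining Springer's hypothesis with \cite{Wal}, as in \S\ref{uniform}, is the method of Kazhdan--Varshavsky \cite{KV} and DeBacker--Reeder \cite{DR}. That only the cuspidal parts of parahoric invariants matter on elliptic elements is a known principle (see \cite{MW}). For large $p$, the stability statements of \S\ref{green} and \S\ref{uniform} on topologically unipotent elements are in \cite{DK}. Our proof in \S\ref{green} was suggested by the simple supercuspidals of Gross--Reeder \cite{GR} and their stability \cite{Kal}, and \S\ref{nearz} is in the spirit of Labesse--Langlands \cite{LL}.

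\section{Preliminaries}

Let $F$ be a finite extension of $\mathbb Q_p$, with $p\ge5$ as in \cite{AX}, and with residue field $\fo/\fp=\F_q$. Fix a character $\psi$ of $F$ trivial on $\fp$ but not on $\fo$. Let $G$ be the split group of type $G_2$, with Lie algebra $\fg$, split maximal torus $T$ and Weyl group $W$. We use the same letter for a group and its rational points.

\subsection{Stability}\label{stability}

An element of a group or Lie algebra is \emph{elliptic} if its centralizer is an anisotropic maximal torus. A function on strongly regular elements is \emph{stable} if it takes equal values at elements conjugate over $\overline F$. For functions representing distributions, this agrees with the usual notion by the Weyl integration formula.

If the centralizer $S$ of an element has $H^1(F,S)=1$, its stable class is a single conjugacy class, and there is nothing to check. A non-elliptic maximal torus of $G$ lies in a Levi subgroup $\GL_2$, so it has trivial $H^1$. Hence \emph{a virtual character of $G$ is stable as soon as it is stable on elliptic elements}.

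\subsection{Parahoric subgroups}\label{parahoric}

Let $a_1$ (short) and $a_2$ (long) be the simple roots, $\theta$ the highest root, and $a_0=-\theta$. Fix a pinning $\varphi_1,\varphi_2\colon\SL_2\to G$ over $\fo$ and a uniformizer $\varpi$. Writing $\dot s_j=\varphi_j\mat0{-1}10$ and $u_j(b)=\varphi_j\mat1b01$ for any index $j$, put
\begin{equation}\label{pinning}
\varphi_\theta=\Ad(\dot s_2\dot s_1)\circ\varphi_2,\qquad
\varphi_0\mat abcd=\varphi_\theta\mat d{-c/\varpi}{-\varpi b}a .
\end{equation}
Then $\dot s_0,\dot s_1,\dot s_2$ lift the reflections $s_0,s_1,s_2$ in the walls of the standard alcove $\Delta$.

For a facet $y$ of the building we have the parahoric subgroup $G_y$, its reductive quotient $\sG_y=G_y/G_{y+}$, and lattices $\fg_y\supset\fg_{y+}$. Put $I_+=G_{\Delta+}$ and $\sT=\sG_\Delta$. For a face $y$ of $\Delta$, the Weyl group $W_y\subset W$ of $\sG_y$ is generated by the $s_j$ fixing $y$. The vertices $o,x_2,x_3$ of $\Delta$ have Weyl groups $\langle s_1,s_2\rangle$, $\langle s_0,s_1\rangle$, $\langle s_0,s_2\rangle$ and reductive quotients $G_2$, $\SO_4$, $\SL_3$.

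Inflate a class function $f$ on $\sG_y$ to $G_y$ and extend it by zero. For elliptic $\gamma$ we have the finite sum
\[
O_y(f)(\gamma)=\sum_{g\in G/G_y}f(g^{-1}\gamma g).
\]
It is unchanged if $f$ is replaced by its Harish-Chandra induction to a larger reductive quotient. If $\pi$ is irreducible and $\pi^{G_{o+}}\ne0$, then by Schneider--Stuhler \cite[\S III.4]{SS}
\begin{equation}\label{SS}
\Ch_\pi=\sum_{y\subset\overline\Delta}(-1)^{\dim y}\,O_y(\pi^{G_{y+}})\quad\text{on elliptic elements}.
\end{equation}

An elliptic element has a topological Jordan decomposition $\gamma=su$, with $s$ of finite order prime to $p$ and $u$ topologically unipotent. The group $L=Z_G(s)$ is connected, with anisotropic center. Its building is the fixed set of $s$ \cite{PY}, and its reductive quotient at $y$ is $\sL_y=Z_{\sG_y}(s)^\circ$, whose $\F_q$-rank is the $F$-rank of $L$. For $\gamma\in G_y$, Deligne--Lusztig characters are given in terms of Green functions by \cite[Thm~4.2]{DL}:
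\begin{equation}\label{DL}
R_\sS(\chi)(su)=\frac1{|\sL_y|}\sum_{g\in\sG_y,\ g^{-1}sg\in\sS}\chi(g^{-1}sg)\,Q^{\sL_y}_{g\sS g^{-1}}(u).
\end{equation}

\subsection{Fourier transforms}\label{fourier}

Let $L$ be as above (possibly $L=G$), with Lie algebra $\fl$. We define Fourier transforms on $\fl$ by $\psi$, the Killing form $\langle\,,\rangle$ of $\fg$, and the self-dual measure. As $p\ge5$, the lattices $\fl_y=\fl\cap\fg_y$ and $\fl_{y+}=\fl\cap\fg_{y+}$ are dual for $y$ fixed by $s$, and their quotient is $\Lie\sL_y$. We quote three general results.
\begin{enumerate}
\item[(A)] (\cite[\S1.8]{KV}; see also \cite[App.~C]{BKV}.) There is a quasi-logarithm $\Phi\colon G\to\fg$ over $\fo$, that is, an equivariant morphism with $\Phi(1)=0$ and $d\Phi_1=\mathrm{id}$. It maps the topologically unipotent elements of $G$ (resp.\ $G_y$) bijectively to the topologically nilpotent elements of $\fg$ (resp.\ $\fg_y$). It induces a quasi-logarithm of $\sG_y$, which identifies the unipotent and nilpotent varieties.
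\item[(B)] (Springer's hypothesis; \cite{Kaz}, \cite[App.~A]{KV}.) If $X\in\Lie\sL_y$ has as centralizer an anisotropic maximal torus $\sS$, then for unipotent $u$
\[
Q^{\sL_y}_\sS(u)=\epsilon_L\,q^{1-\frac12\dim\sL_y}\sum_{X'\in\Ad(\sL_y)X}\psi\langle X',\Phi(u)\rangle,\qquad\epsilon_L=(-1)^{\operatorname{rk}_FL}.
\]
\item[(C)] (\cite[Cor.~1.6]{Wal}.) The Fourier transform of a stable distribution on $\fl$ is stable. This result does not depend on the fundamental lemma.
\end{enumerate}

For $\phi\in C_c^\infty(\fl)$ and elliptic $X$, put $J_\phi(X)=\int_L\phi(\Ad(g)X)\,dg$.

\begin{lemma}\label{FT}
Let $\phi$ be supported on elliptic elements, and extend $J_\phi$ by zero. On elliptic elements, the Fourier transform of the distribution $J_\phi$ is the function $J_{\hat\phi}$. In particular, if $J_\phi$ is stable, so is $J_{\hat\phi}$.
\end{lemma}
\begin{proof}
For a test function $h$ with elliptic support, integrate the identity $\int\phi(\Ad(g)X)\hat h(X)\,dX=\int\hat\phi(\Ad(g)Y)h(Y)\,dY$ over $g\in L$. Both integrands have compact support in $L\times\fl$, because $\phi$ and $h$ have elliptic support. Then apply (C).
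\end{proof}

\section{Mixed packets of sizes $2$ and $3$}

Let $\eta$ be a ramified character of $F^\times$ of order $n\in\{2,3\}$, so that $n\mid q-1$. In \eqref{pinning} we take $\varpi$ with $\eta(\varpi)=1$. Put $x=x_n$ and $i=n-1$, so that $W_x=\langle s_0,s_i\rangle$.

Define a character $\lambda$ of $T$ by $\lambda\circ a_1^\vee=|\cdot|$ and $\lambda\circ a_2^\vee=\eta$; this is $\nu\eta\otimes\eta$ in \cite{SX}. By \cite{Rod} or \cite[\S4]{Mui}, its principal series has a unique square-integrable constituent $\pi(\eta)$. The normalized Jacquet module of $\pi(\eta)$ is the sum of the $w\lambda$ for which $wa_1^\vee$ and $w(a_1^\vee+na_2^\vee)$ are positive. Every other constituent occurs in a representation induced from a character of a maximal parabolic subgroup. Since $\pi(\eta)\cong\pi(\eta^{-1})$, \emph{we identify $\eta$ with $\eta^{-1}$}. There are then $n$ choices of $\eta$, corresponding to the classes of $\varpi$ modulo $n$-th powers.

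For a character $\chi$ of $\sT$ write $\chi_j=\chi\circ a_j^\vee$. Let $\cX$ be the $W$-orbit of the character of $\sT$ defined by $\lambda$. It consists of the three quadratic characters if $n=2$, and of the two cubic characters with $\chi_1=1$ if $n=3$. If $w\in W_y$ fixes $\chi$, then $\chi$ defines a character of the twisted torus $\sT_w\cong X_*(T)/(qw-1)X_*(T)$. We write $R_w(\chi)$ for the resulting Deligne--Lusztig character of $\sG_y$.

\subsection{Preliminaries on $\SO_4(\F_q)$ and $\SL_3(\F_q)$}\label{finite}

Let $Z=\ker a_0\cap\ker a_i\subset T$. It has order $n$ and reduces isomorphically onto the center of $\sG_x$. The set $\cU$ of regular unipotents in $\sG_x$ consists of $n$ classes, that of $u_0(b_0)u_i(b_i)$ being determined by $b_0/b_i$ modulo $n$-th powers. Let $\cU_\eta$ be the class of $u_0(1)u_i(1)$. It runs through all $n$ classes as $\eta$ varies. Put
\[
\cG_\eta=\eta(-1)\,q\,\bigl(\one_{\cU_\eta}-\tfrac1n\one_\cU\bigr).
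\]

Fix $\chi^\circ\in\cX$ with $\chi^\circ_0\ne1$. Its stabilizer in $W_x$ is the rotation group $C=\langle s_0s_i\rangle$ of order $n$. The character tables of $\SL_2$ \cite[Table~5.4]{Bon} and $\SL_3$ \cite[Table~1b]{SF} show that for $w\in C$, the character $R_w(\chi^\circ)$ is the sum over $\eta$ of the irreducible characters
\begin{equation}\label{omega}
\omega_w^\eta(g)=\frac1nR_w(\chi^\circ)(g)+\sum_{z\in Z}\xi_w(z)\,\cG_\eta(z^{-1}g),
\end{equation}
where $\xi_w$ is the central character. They are cuspidal for $w\ne1$. (For $\SO_4$, they are induced from products of two characters of degree $(q\pm1)/2$ of the index two subgroup $\SL_2(\F_q)^2/\pm1$.) The $\xi_w$ are the $n$ distinct characters of $Z$. Indeed, for $n=2$ their values on the generator are $\pm\eta(-1)$. For $n=3$, $\xi_1$ is trivial, and the other two are mutually inverse and nontrivial, as $9\nmid q^2+q+1$. Thus
\begin{equation}\label{omegasum}
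\sum_{w\in C}\omega^\eta_w=\frac1n\sum_{w\in C}R_w(\chi^\circ)+n\,\cG_\eta .
\end{equation}

At a vertex of $\Delta$, a \emph{Whittaker functional of type $(c_j)$}, with $c_j\in\F_q^\times$, is a nonzero functional transforming under the lower unipotent subgroup by the character $\varphi_j\mat10b1\mapsto\psi(c_jb)$. Take $(c_0,c_i)=(c,1)$ at $x$. This character occurs once in $R_1(\chi^\circ)$, and its inner product with $\cG_\eta$ is
\[
\frac{\eta(-1)}{nq}\sum_{\mu}\ \sum_{b_0,b_i\ne0}\mu(b_i/b_0)\,\psi(-cb_0-b_i)=\frac1n\sum_\mu\mu(c),
\]
where $\mu$ runs over the characters of $\F_q^\times$ of order $n$. So $\omega_1^\eta$ has a functional of type $(c,1)$ exactly when $c$ is an $n$-th power. Changing $\varpi$, we see that the other constituents of $R_1(\chi^\circ)$ account for the other classes of $c$.

\subsection{Calculating parahoric invariants for $\pi(\eta)$}

Write $\pi=\pi(\eta)$. The space $\pi^{I_+}$ maps isomorphically onto the Jacquet module \cite[Prop.~6.7]{MP}, so it is a sum of $\sT$-eigenlines $\C e_\chi$, one for each $\chi\in\cX$. By Mackey theory, all constituents of $\pi^{G_{y+}}$ lie in the principal series. Hence $\pi^{G_{y+}}$ has exactly one irreducible constituent for each $W_y$-orbit in $\cX$, generated by any $e_\chi$ in that orbit. In particular $\pi^{G_{o+}}$ is irreducible. It is the generic constituent of $R_1(\chi)$, because representations induced from characters of maximal parabolic subgroups have no generic constituent.

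For $g\in N_G(T)$, let $[g]$ be the operator on $\pi^{I_+}$ given by $\pi(g)$ followed by averaging over $I_+$. It permutes the eigenlines, and $[gg']=[g][g']$ when lengths add. We write $\sim$ for equality up to a positive factor on each eigenline. Let $\tau(\mu)=q^{-1}\sum_{b\ne0}\mu(b)\psi(1/b)$. This Gauss sum is never zero, and $\tau(1)<0$.

Let $\ell$ be a Whittaker functional of type $(c_j)$ on the constituent containing $e_\chi$ at a vertex $y$. Then
\begin{equation}\label{whittaker}
\ell(e_\chi)\ne0,\qquad \ell([\dot s_j]e_\chi)=\chi_j(c_j)\,\tau(\chi_j)\,\ell(e_\chi)\quad\text{for }s_j\in W_y.
\end{equation}
The first claim holds because the unique such functional on $\Ind_\sB^{\sG_y}\chi$ is nonzero on the generator supported on the Borel subgroup $\sB$. For the second, write $[\dot s_j]=q^{-1}\sum_b\pi(u_j(b)\dot s_j)$. The term $b=0$ is killed by $\ell$, and for $b\ne0$ we have $\mat b{-1}10=\mat10{1/b}1\mat b00{1/b}\mat1{-1/b}01$.

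\begin{lemma}\label{hecke}
The $e_\chi$ can be scaled so that $[\dot s_j]e_\chi\sim\tau(\chi_j)\,e_{s_j\chi}$ for all $\chi\in\cX$ and $j=0,1,2$.
\end{lemma}
\begin{proof}
Take $\ell$ of type $(1,1)$ at $o$ and scale so that $\ell(e_\chi)=1$. Then \eqref{whittaker} gives the claim for $j=1,2$.

The dominant element $t=\theta^\vee(\varpi)$ acts on the Jacquet module by positive scalars, since $\eta(\varpi)=1$. So $[t]\sim1$. By \eqref{pinning}, $t=\dot s_\theta^{-1}\dot s_0$ and $\dot s_\theta=r\dot s_2r^{-1}$ with $r=\dot s_2\dot s_1$, and lengths add in both products ($6=5+1$ and $5=2+1+2$). As $\pi$ is unitary, $[g^{-1}]$ is the adjoint of $[g]$, so $[g^{-1}]\sim[g]^{-1}$ whenever $[g]$ is invertible. Therefore $[\dot s_0]\sim[r][\dot s_2][r]^{-1}$.

If $(\chi_1,\chi_2)=(\alpha,\beta)$, the corresponding pairs for $s_1\chi$ and $s_2\chi$ are $(\alpha^{-1},\alpha\beta)$ and $(\alpha\beta^3,\beta^{-1})$. Hence
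\[
[\dot s_0]e_{r\chi}\sim\frac{\tau(\beta)\,\tau(\alpha\beta^2)\,\tau(\alpha\beta^3)}{\tau(\alpha)\,\tau(\alpha\beta)}\,e_{s_0r\chi}.
\]
Either $\beta^2=1$, or $\alpha=\beta^3=1$. In both cases the fraction is $\tau(\beta^{-1})$, and $\beta^{-1}=(r\chi)_0$.
\end{proof}

\begin{proposition}\label{invariants}
Let $y$ be a face of $\Delta$, and $\sigma$ the constituent of $\pi^{G_{y+}}$ containing $e_\chi$. If $y=x$ and $\chi\in W_x\chi^\circ$, then $\sigma=\omega_1^\eta$. Otherwise, with $W_{y,\chi}$ the stabilizer of $\chi$ in $W_y$,
\[
\sigma=\frac1{|W_{y,\chi}|}\sum_{w\in W_{y,\chi}}\sgn(w)R_w(\chi).
\]
\end{proposition}
\begin{proof}
In the first case, $\sigma$ has a Whittaker functional of some type $(c,1)$. The operator $[\dot s_0][\dot s_i]$ preserves $\C e_\chi$. Computing its eigenvalue by \eqref{whittaker} and by Lemma~\ref{hecke} gives $(s_i\chi)_0(c)>0$. The character $(s_i\chi)_0$ has order $n$, so $c$ is an $n$-th power and $\sigma=\omega_1^\eta$.

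For $y=o$, the formula is that of the generic constituent \cite[Thm~10.7]{DL}.

In all other cases we can move $\chi$ in its orbit so that $W_{y,\chi}$ is generated by the $s_j\in W_y$ with $\chi_j=1$. (At the vertices, this group is $W_{x_2}$ or $\langle s_0\rangle\subset W_{x_3}$ if $n=2$, and $\langle s_1\rangle\subset W_{x_2}$ if $n=3$.) Then $\chi$ extends to the corresponding standard Levi subgroup of $\sG_y$. By Lemma~\ref{hecke} these $[\dot s_j]$ act on $e_\chi$ by negative scalars, so $e_\chi$ generates $\chi\otimes\St$ under the Levi subgroup. The Harish-Chandra induction of $\chi\otimes\St$ is irreducible by Mackey's formula, and therefore equals $\sigma$. Finally, $\St$ is the average of $\sgn(w)R_w(1)$ over the Weyl group.
\end{proof}

\subsection{The supercuspidal representations}

Put $\pi_1(\eta)=\pi(\eta)$, and $\pi_w(\eta)=\cInd_{G_x}^G\omega_w^\eta$ for $1\ne w\in C$. The latter are irreducible and supercuspidal \cite{MP}, and the Frobenius formula gives
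\begin{equation}\label{frobenius}
\Ch_{\pi_w(\eta)}=O_x(\omega^\eta_w)\quad\text{on elliptic elements}\qquad(w\ne1).
\end{equation}
We set $\Theta_\eta=\sum_{w\in C}\Ch_{\pi_w(\eta)}$.

\begin{remark}\label{labels}
The labels in \cite{SX} depend on matrix coordinates on the subgroups $\SO_4$ and $\SL_3$ of $G$. Use $(\varphi_1,\varphi_\theta)$ for the two factors of $\SO_4$, and $(\varphi_2,\varphi_\theta)$ for the entries $(1,2)$ and $(1,3)$ of $\SL_3$. Comparing values on $\cU$ then shows that $\omega_1^\eta$ is their $\omega^\eta_{\mathrm{princ}}$, and that the $\pi_w(\eta)$ with $w\ne1$ are their $\pi_{\mathrm{s.c.}}(\eta)$ and, for $n=3$, its contragredient.
\end{remark}

\subsection{Characters on elliptic elements}\label{elliptic}

For $m\in\{2,3,6\}$ put
\[
Q_m=\sum_{v\in\{o,x_2,x_3\}}\frac1{|W_v|}\sum_{\substack{w\in W_v\text{ a rotation}\\\text{of order }m}}O_v(R_w(1)).
\]
If $w$ is a rotation of order $n$, then $\sT_w$ is $(\Z/N)^2$ with $N=q+1$ for $n=2$, and $\Z/N$ with $N=q^2+q+1$ for $n=3$. For elliptic $\gamma=su$, put $\vartheta(\gamma)=|\cX|$ if $s^{N/n}=1$, and $\vartheta(\gamma)=-1$ otherwise. This function is clearly stable.

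\begin{proposition}\label{formula}
On elliptic elements, $\Theta_\eta=\vartheta\,Q_n+n\,O_x(\cG_\eta)$ and $Q_2+Q_3+Q_6=1$.
\end{proposition}
\begin{proof}
For $w\in W_y$, let $A_y(w)$ be the sum of $O_y(R_w(\chi))$ over the $\chi\in\cX$ fixed by $w$. By \eqref{SS}, Proposition~\ref{invariants}, \eqref{frobenius} and \eqref{omegasum},
\[
\Theta_\eta-n\,O_x(\cG_\eta)=\sum_{y\subset\overline\Delta}\frac{(-1)^{\dim y}}{|W_y|}\sum_{w\in W_y}\sgn(w)A_y(w).
\]
By transitivity of induction, $A_y(1)$ and $A_y(s_j)$ do not depend on $y$. The total coefficient of $A(1)$ is $\frac1{12}+\frac14+\frac16-\frac32+1=0$. At a vertex with Weyl group $\langle s_j,s_k\rangle$, the reflections contribute $-\frac14(A(s_j)+A(s_k))$. So the total coefficient of $A(s_j)$ is $-\frac14-\frac14+\frac12=0$. Only the nontrivial rotations remain.

Such a rotation $w$ fixes an element of $\cX$ only if it has order $n$. In that case $\cX$ is the set of all characters of $\sT_w$ of order $n$, and their sum is $|\cX|$ on $n$-th powers and $-1$ elsewhere. So $A_v(w)=\vartheta\,O_v(R_w(1))$ by \eqref{DL}, which proves the first identity.

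For the second, apply \eqref{SS} to the trivial representation, write $1=|W_y|^{-1}\sum_wR_w(1)$ on each $\sG_y$, and cancel in the same way.
\end{proof}

\section{Stability of the mixed packets}

\subsection{The function $O_x(\cG_\eta)$}\label{green}

Let $\fg_r$ be the Moy--Prasad filtration at the point of $\Delta$ where all three simple affine roots equal $1/6$, so that $\fg_{1/6}=\fg_{\Delta+}$. The quotients $\fg_{1/6}/\fg_{1/3}$ and $\fg_{-1/6}/\fg_0$ are dual, and each is a sum of three root lines, with coordinates $Y_0,Y_1,Y_2\in\F_q$. Following \cite{GR}, call an element of $\fg_{\pm1/6}$ \emph{affine generic} if $Y_0Y_1Y_2\ne0$.

\begin{lemma}\label{generic}
An affine generic element is elliptic, and its stable class is a single conjugacy class.
\end{lemma}
\begin{proof}
Its characteristic polynomial in the $7$-dimensional representation is $tP(t)$, where the roots of $P$ are the values of the six short roots. They have valuation at least $\pm1/6$. Expanding the determinant in a weight basis, the leading term of $P(0)$ is $4\varpi^{\pm1}Y_0Y_1^3Y_2^2$ up to sign. So all six have valuation exactly $\pm1/6$, and $P$ is irreducible over the maximal unramified extension. In particular the seven eigenvalues are distinct, and the centralizer is a torus $S$. Inertia is transitive on the short roots and acts through a cyclic group, as $p\ge5$. It therefore acts through a rotation $w$ of order $6$. Since $\det(1-w)=1$, the Galois coinvariants of $X_*(S)$ vanish. Hence $S$ is anisotropic, and $H^1(F,S)=1$ by Tate--Nakayama duality.
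\end{proof}

\begin{proposition}\label{Gstable}
The function $O_x(\cG_\eta)$ is stable.
\end{proposition}
\begin{proof}
It is supported on topologically unipotent elements $u$. By (A), $\cG_\eta$ corresponds to an invariant function of sum zero on the regular nilpotent elements of $\Lie\sG_x$. Each of these lies in a unique Borel subalgebra. So $O_x(\cG_\eta)(u)$ is a constant times $J_f(\Phi(u))$, where $f$ is supported on $\{Y\in\fg_{1/6}:Y_0Y_i\ne0\}$ and is given there by $h(Y_0/Y_i)$, for a function $h$ of sum zero on $\F_q^\times$.

Let $k$ be the index other than $0$ and $i$. Put $f'=f$ where $Y_k=0$, and $f'=-f/(q-1)$ where $Y_k\ne0$. As a function on $\F_q^3$, $f'$ sums to zero along every line parallel to an axis. Hence $f'=\hat\phi$ with $\phi$ supported on affine generic elements of $\fg_{-1/6}$. Also, $f-f'$ is supported on affine generic elements of $\fg_{1/6}$. By Lemma~\ref{generic}, $J_\phi$ and $J_{f-f'}$ are stable. By Lemma~\ref{FT}, so is $J_f=J_{\hat\phi}+J_{f-f'}$.
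\end{proof}

\subsection{The functions $Q_m$}\label{uniform}

Let $m\in\{3,6\}$. A maximal torus of some $\sG_y$, or an unramified maximal torus of $G$, has \emph{type $m$} if it is the twist of the split torus by a rotation $w$ of order $m$. Fix a nonzero rational element of $\Lie\sT_w$. It is regular: the roots vanishing on it form a $w$-stable set, and non-proportional roots are independent modulo $p$. Let $\bar c$ be its image in $\fc(\F_q)$, where $\fc=\fg/\!/G=(\Lie T)/W$. Let $\Omega\subset\fg$ be the set of elements whose image in $\fc$ is integral and reduces to $\bar c$. This is a union of stable classes.

The set $\Omega\cap\fg_y$ is the preimage of the set of elements of $\Lie\sG_y$ lying over $\bar c$. The centralizer of such an element is a torus of type $m$, which forces $y$ to be a vertex. Conversely, the Lie algebra of a torus of type $m$ contains exactly $|Z_W(w)|=6$ such elements. If $X\in\Omega$, all roots take unit values on $X$, so its centralizer is unramified of type $m$, and $X\in\fg_y$ for some $y$. These $y$ form a convex set consisting of vertices. Thus \emph{each $X\in\Omega$ is elliptic and lies in $\fg_v$ for exactly one vertex $v$}.

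\begin{proposition}\label{Qstable}
The functions $Q_2$, $Q_3$ and $Q_6$ are stable.
\end{proposition}
\begin{proof}
By Proposition~\ref{formula} it suffices to treat $Q_m$ for $m\in\{3,6\}$. Let $\gamma=su$ be elliptic and $L=Z_G(s)$. By (A), $Y=\Phi(u)$ has the same centralizer as $u$, so it is an elliptic element of $\fl$. Now $Q_m(\gamma)$ is a sum over all vertices $v$ fixed by $\gamma$. The term at $v$ is
\[
\frac1{|\sG_v|}\sum_{\sS\subset\sG_v}|\sS|\,R_\sS(1)(\gamma)
=\frac1{|\sL_v|}\sum_{\sS\subset\sL_v}|\sS|\,Q_\sS^{\sL_v}(u)
=\frac{\epsilon_Lq}6\int_{\Omega\cap\fl_v}\psi\langle X,Y\rangle\,dX,
\]
where $\sS$ runs over tori of type $m$. The first equality is \eqref{DL}. The second follows from (B), the count above, and $\vol(\fl_{v+})=q^{-\frac12\dim\sL_v}$. If $v$ is fixed by $s$ but not by $u$, then $Y\notin\fl_v$ and the integral vanishes.

The sets $\Omega\cap\fl_v$, for $v$ fixed by $s$, partition $\Omega\cap\fl$. Let $\phi$ be the sum of $\vol(L\cap G_v)^{-1}\one_{\Omega\cap\fl_v}$ over representatives $v$ of the finitely many $L$-orbits of such vertices. Then $J_\phi=\one_{\Omega\cap\fl}$, and Lemma~\ref{FT} gives
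\begin{equation}\label{Qformula}
Q_m(su)=\frac{\epsilon_Lq}6\,J_{\hat\phi}(\Phi(u))=\frac{\epsilon_Lq}6\,\widehat{\one_{\Omega\cap\fl}}(\Phi(u)).
\end{equation}

Let $\gamma'=g\gamma g^{-1}\in G$ with $g\in G(\overline F)$. By symmetry we may assume $Q_m(\gamma)\ne0$. Then $L$ contains a torus of type $m$, so its roots form a closed subsystem invariant under a rotation of order $3$. Hence $L$ is a torus, a form of $\SL_3$, or $G$. If $L$ is a torus, then $\Ad(g)|_L$ is defined over $F$ and identifies the right sides of \eqref{Qformula} for $\gamma$ and $\gamma'$. Otherwise $L$ is simply connected, so $H^1(F,L)=1$, and after conjugating $\gamma'$ in $G$ we may take $g\in L(\overline F)$. Since $\one_{\Omega\cap\fl}$ is stable, Lemma~\ref{FT} gives $Q_m(\gamma')=Q_m(\gamma)$.
\end{proof}

\subsection{Characters on a neighborhood of $z\in Z$}\label{nearz}

Let $1\ne z\in Z$. Its centralizer $H$ is the split group $\SO_4$ or $\SL_3$, so $z$ is the element called $s$ in \cite{SX}.

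\begin{lemma}\label{unstable}
If $D=\sum_{\eta,w}c_{\eta,w}\Ch_{\pi_w(\eta)}$ is stable in some neighborhood of $z$, then $b_\eta=\sum_wc_{\eta,w}\xi_w(z)$ is independent of $\eta$.
\end{lemma}
\begin{proof}
Let $u\in H$ be topologically unipotent, with $zu$ elliptic. By \eqref{SS}, Proposition~\ref{invariants}, \eqref{frobenius}, \eqref{omega} and \eqref{DL},
\[
D(zu)=\sum_yf_y(u)+\sum_vh_v(u),
\]
summed over the facets $y$ and vertices $v$ of the building of $H$ fixed by $u$. Here $(f_y)$ and $(h_v)$ are $H$-invariant families, $f_y$ is a combination of Green functions of $\sH_y$, and $h_v$ is a function of sum zero on the regular unipotent classes of $\sH_v$. Moreover $h_x=\sum_\eta b_\eta\cG_\eta$, so it suffices to show that $h=0$.

The group $A=H_{\mathrm{ad}}(F)/\operatorname{im}H(F)$ acts on such families. The determinant (for $\SO_4$, the product of the two determinants) identifies $A$ with $F^\times/F^{\times n}$. A unit class has a representative in any given parahoric subgroup of $H_{\mathrm{ad}}$. So the units fix $(f_y)$, and they permute the regular unipotent classes at each vertex transitively. If $h\ne0$, it therefore has a nonzero component $h^\mu$ for some \emph{ramified} character $\mu$ of $A$, and the $\mu$-component of $u\mapsto D(zu)$ is $\sum_vh^\mu_v(u)$. Elements conjugate under $H_{\mathrm{ad}}(F)$ are stably conjugate, so this sum vanishes for $u$ near $1$.

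Let $E/F$ be the cyclic extension of degree $n$ with norm group $\ker\mu$, and identify $F^n$ with $E$. Choose $u$ near $1$, with $zu$ elliptic, whose component in each factor $\SL_n$ of $H$ is a norm one element $e\in E$. By Nakayama's lemma, the lattices on which $e$ has regular reduction are the $E^\times$-multiples of $\fo[e]$. So the vertices at which $u$ is regular form one orbit under $E^\times$ (for $\SO_4$, under $E^\times\times E^\times$). This group centralizes $u$ and is killed by $\mu$, so $h_v^\mu(u)$ has the same value at all these vertices. That value is nonzero, because $H_{\mathrm{ad}}(F)$ is transitive on pairs consisting of a vertex and a regular unipotent class. This is a contradiction.
\end{proof}

We can now prove the theorem of Suzuki and Xu. Recall that $\eta$ and $\eta^{-1}$ are identified.

\begin{theorem}\label{main}
Let $p\ge5$ and $n\in\{2,3\}$, and let $\eta$ and $\eta_w$ $(w\in C)$ be ramified characters of $F^\times$ of order $n$.
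\begin{enumerate}
\item The character $\Theta_\eta=\sum_{w\in C}\Ch_{\pi_w(\eta)}$ is stable.
\item The sum $\sum_{w\in C}\Ch_{\pi_w(\eta_w)}$ is stable in a neighborhood of $z$ if and only if all the $\eta_w$ are equal.
\item Every stable linear combination of the $\Ch_{\pi_w(\eta)}$, $w\in C$, is a multiple of $\Theta_\eta$.
\end{enumerate}
Thus, in the notation of Remark~\ref{labels}, stability singles out $\{\pi(\eta),\pi_{\mathrm{s.c.}}(\eta)\}$ for $n=2$, and $\{\pi(\eta),\pi_{\mathrm{s.c.}}(\eta),\pi_{\mathrm{s.c.}}(\eta)^\vee\}$ for $n=3$, as the mixed $L$-packets of \cite{AX}.
\end{theorem}
\begin{proof}
Part (1) follows from \S\ref{stability} and Propositions~\ref{formula}, \ref{Gstable} and \ref{Qstable}. It gives one direction of (2). For the other, Lemma~\ref{unstable} says that the sums $\sum_{w:\,\eta_w=\eta}\xi_w(z)$ are independent of $\eta$. They add up to $0$, so each is $0$. The $\xi_w(z)$ are the $n$-th roots of unity, and no nonempty proper subset of these has sum $0$. So the $\eta_w$ are equal.

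For (3), apply Lemma~\ref{unstable} to $\sum_wc_w\Ch_{\pi_w(\eta)}$. Since $b_{\eta'}=0$ for $\eta'\ne\eta$, we get $\sum_wc_w\xi_w(z)=0$ for every $z\ne1$ in $Z$. By Fourier inversion on $Z$, the $c_w$ are equal.
\end{proof}

\end{document}
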